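\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}[1][Proof]
  {\noindent\textbf{\emph{#1}}\\ $\lhd$~}{~$\rhd$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hess}{\mathrm{Hess}}

\title{\sl Contraction to equilibrium in Wasserstein distance\\
and logarithmic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $WJ$ inequality of Bolley, Gentil and Guillin says that a Fokker-Planck
equation contracts the quadratic Wasserstein distance to its equilibrium at an
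exponential rate. We prove that it does not imply the logarithmic Sobolev
inequality, and is not implied by it. Under a lower curvature bound, where the
first implication is known to hold, we compute its best constant. The main tool
is a lower bound on the dissipation of the distance which requires only that the
power $-1/(n+1)$ of the density be convex. It also characterizes the $WJ$
inequality in a large class of symmetric convex measures on the line.
\end{abstract}

\section{Introduction}

A probability measure $\mu(dx)=e^{-V(x)}dx$ on $\R^n$ is the equilibrium of the
Fokker-Planck equation
\begin{equation}\label{eq-fp}
\partial_t\nu_t=\Delta\nu_t+\mathrm{div}(\nu_t\nabla V).
\end{equation}
For a probability measure $\nu=g\mu$, the relative entropy and the Fisher
information are
$$
H(\nu)=\int g\log g\,d\mu,\qquad I(\nu)=\int\frac{|\nabla g|^2}{g}\,d\mu .
$$
The estimate $H(\nu_t)\le e^{-t/C}H(\nu_0)$ holds for all solutions
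of~\eqref{eq-fp} exactly when $\mu$ satisfies the logarithmic Sobolev inequality
of Gross~\cite{gross},
\begin{equation}\tag{$LSI(C)$}
H(\nu)\le C\,I(\nu)\quad\text{for all }\nu .
\end{equation}
We refer to~\cite{bgl-book} for this theory.

\medskip

One can also measure the convergence with the quadratic Wasserstein distance
$W_2$, and ask that all solutions with a finite second moment satisfy
\begin{equation}\tag{$WJ(c)$}
W_2(\nu_t,\mu)\le e^{-ct}\,W_2(\nu_0,\mu),\qquad t\ge0 .
\end{equation}
Contraction at rate $c$ between two arbitrary solutions is equivalent to
$\Hess\,V\ge c$, see~\cite{vrs}. Contraction towards $\mu$ alone is much weaker.
It was studied by Bolley, Gentil and Guillin~\cite{bgg}, who named its
infinitesimal form the $WJ$ inequality. They obtained it for convex potentials
which are uniformly convex at infinity, and for small perturbations of these.

The two properties have much in common. Both hold for uniformly convex potentials,
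both tensorize, and both imply Talagrand's transportation inequality and the
Poincar\'e inequality \cite{ov,bgg}. When $\Hess\,V$ is bounded from below they are
closer still. In that case $WJ$ implies $LSI$ \cite{bgg}, and $LSI$ implies the
weaker estimate
\begin{equation}\label{eq-pref}
W_2(\nu_t,\mu)\le A\,e^{-ct}\,W_2(\nu_0,\mu)
\end{equation}
for some $A,c>0$, see Wang~\cite{wang}.

\medskip

This leads to the question whether one of the two inequalities implies the other
in general. It is not settled in~\cite{bgg} and, to our knowledge, has remained
open. The closest result is that of Cattiaux and Guillin~\cite{cg}, who showed that
Talagrand's inequality does not imply $LSI$. We prove here that neither
implication holds.

\medskip

Section~\ref{sec-def} contains a new sufficient condition for $WJ$. For $N>0$ let
\begin{equation}\label{eq-B}
B_N(x,y)=N\Big(e^{(V(x)-V(y))/N}-1\Big)-\nabla V(y)\cdot(x-y).
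\end{equation}
One has $B_N\ge0$ if and only if $e^{V/N}$ is convex. For $N>n$ this defines the
convex measures of Borell~\cite{borell}. We show that
$$
B_{n+1}(x,y)\ge c\,|x-y|^2\ \text{ for all }x,y
\qquad\Longrightarrow\qquad WJ(c).
$$
This condition places no lower bound on $\Hess\,V$.

\medskip

In Section~\ref{sec-ex} we apply it to the measures
$$
\frac1Z\,\frac{e^{-|x|^2/2}}{w(|x|)^{N}}\,dx,\qquad N\ge n+1,
$$
with $w$ convex and non-decreasing. All of them satisfy $WJ(1/2)$. In every
dimension, some of them satisfy no logarithmic Sobolev inequality, even in a
defective or modified form. We then make this quantitative: the best constant that
can be deduced from $WJ(c)$ and $\Hess\,V\ge-K$ is exactly
$$
C=\frac1c+\frac{K}{2c^2}.
$$

\medskip

Section~\ref{sec-other} deals with measures on the line. We characterize $WJ$ when
$V$ is even and $e^{V/N}$ is convex for some $N>2$. We then show that $LSI$ does not
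imply $WJ$, already for a quartic double well, and that without a curvature bound it
does not even imply~\eqref{eq-pref}. There we use the following Hardy-type criterion
of Bobkov and G\"otze~\cite{bg}: an even probability measure on $\R$ with a positive
continuous density $\rho$ satisfies $LSI(C)$ for some $C$ if and only if
\begin{equation}\label{eq-hardy}
\sup_{x>0}\ \mu([x,\infty[)\,\log\frac1{\mu([x,\infty[)}\,
\int_0^x\frac{dz}{\rho(z)}<\infty .
\end{equation}

\section{The inequality $WJ$: definition and general properties}
\label{sec-def}

\subsection{Definitions and first properties}

Throughout, $V$ is $C^\infty$ and $\mu=e^{-V}dx$ is a probability measure with a
finite second moment. Let $L=\Delta-\nabla V\cdot\nabla$ and let $(P_t)$ be the
associated semigroup. Since $\mu$ is finite, the diffusion does not explode. Thus
$P_t$ is a Markov operator, symmetric in $L^2(\mu)$, which preserves bounded
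continuous functions. By the solution of~\eqref{eq-fp} we mean $\nu_t=\nu_0P_t$.
We allow $c=0$ in $WJ(c)$, which then says that $W_2(\nu_t,\mu)$ is non-increasing.

\begin{defi}
A probability measure $\nu=g\mu$ is \emph{admissible} if $g$ is smooth, $g$ and $1/g$
are bounded, and $I(\nu)<\infty$. It is \emph{elementary} if, in addition, $g$ is
constant outside a compact set. For $\nu$ admissible, let $S=\nabla\Phi$, with $\Phi$
convex, be the Brenier map which sends $\nu$ to $\mu$, and set
$$
J(\nu)=\int (y-S(y))\cdot\nabla g(y)\,d\mu(y).
$$
\end{defi}

When $S$ is smooth, this is the functional $J$ of~\cite{bgg} up to integrations by
parts. Since $W_2(\nu,\mu)^2=\int|y-S(y)|^2d\nu$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq-cs}
J(\nu)\le W_2(\nu,\mu)\sqrt{I(\nu)} .
\end{equation}
The next proposition links $WJ(c)$ with its infinitesimal form. It is essentially
contained in~\cite{bgg}. We give the proof because our potentials satisfy no growth
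condition.

\begin{prop}\label{prop-J}
Let $c\ge0$.
\begin{enumerate}
\item If $J(\nu)\ge c\,W_2(\nu,\mu)^2$ for every admissible $\nu$, then $\mu$
satisfies $WJ(c)$.
\item If $\mu$ satisfies $WJ(c)$, then $J(\nu)\ge c\,W_2(\nu,\mu)^2$ for every
elementary $\nu$.
\item If $\mu$ satisfies $WJ(c)$ with $c>0$, then for every $f\in C_c^\infty(\R^n)$
with $\int f^2d\mu=1$,
\begin{equation}\label{eq-wi}
W_2(f^2\mu,\mu)^2\le\frac4{c^2}\int|\nabla f|^2d\mu .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\emph{1.} Let $\nu_0=g\mu$ be admissible and $g_t=P_tg$. Then
$\inf g\le g_t\le\sup g$, each $\nu_t$ is admissible, and
$\int_0^\infty I(\nu_t)dt\le\|g\|_2^2/(2\inf g)$. Equation~\eqref{eq-fp} is the
continuity equation with velocity $-\nabla\log g_t$. By Theorems~8.3.1 and~8.4.7
of~\cite{ags}, the function $t\mapsto W_2(\nu_t,\mu)^2$ is therefore locally
absolutely continuous, and for almost every $t$,
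\begin{equation}\label{eq-der}
\frac12\frac{d}{dt}W_2(\nu_t,\mu)^2=-J(\nu_t).
\end{equation}
Gronwall's lemma gives the estimate for admissible initial data.

Such data are dense for $W_2$ among the measures with a finite second moment. If
$\nu_0^k\to\nu_0$ for $W_2$, then $\nu^k_t\to\nu_t$ weakly. As $W_2(\cdot,\mu)$ is
weakly lower semicontinuous, the general case follows.

\emph{2.} Let $\nu_0=\nu=g\mu$ be elementary and $\varphi(y)=|y|^2/2-\Phi(y)$. This
function is locally Lipschitz, and it is integrable for $\nu$, hence for $\mu$.
Kantorovich duality gives
$$
\frac12W_2(\nu_t,\mu)^2\ge\frac12W_2(\nu,\mu)^2+\int\varphi\,(P_tg-g)\,d\mu .
$$
Since $Lg\in C_c^\infty$, the quotient $(P_tg-g)/t$ converges boundedly to $Lg$ as
$t\to0$. Hence $WJ(c)$ implies
$-c\,W_2(\nu,\mu)^2\ge\int\varphi\,Lg\,d\mu=-J(\nu)$.

\emph{3.} By \emph{2} and~\eqref{eq-cs}, $c^2\,W_2(\nu,\mu)^2\le I(\nu)$ for elementary
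$\nu$. Apply this to $g=(1-\e)f^2+\e$, for which $I(\nu)\le4\int|\nabla f|^2d\mu$, and
let $\e\to0$.
\end{proof}

Inequality~\eqref{eq-wi} is the transportation-information inequality $W_2I$
of~\cite{glwy}.

\subsection{Link between the inequality $WJ$ and convex measures}

For a convex potential one has $J(\nu)\ge H(\nu)$. This is the core of the HWI
inequality of Otto and Villani~\cite{ov}, in the proof given by
Cordero-Erausquin~\cite{ce}. We follow that proof, with a weighted
arithmetic-geometric mean inequality in place of the concavity of the logarithm.
This use of the mean inequality on the Jacobian matrix is classical, see
\cite{mccann,cnv}. For convex measures, the known displacement convexity
results~\cite{ot,ohta} concern the functional $\int g^{1+1/\beta}d\mu$, whose
gradient flow is a nonlinear equation. The linear equation~\eqref{eq-fp} brings in
the exponent $1-1/\beta$ instead.

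\begin{thm}\label{thm-key}
Let $\beta\ge1$ and $N=n+\beta$, and assume that $e^{V/N}$ is convex. Then for every
admissible $\nu=g\mu$,
\begin{equation}\label{eq-key}
J(\nu)\ \ge\ \beta\Big(1-\int g^{1-1/\beta}d\mu\Big)+\int B_N(S(y),y)\,d\nu(y).
\end{equation}
Both terms on the right are non-negative.
\end{thm}

\begin{proof}
Let $DS$ be the Hessian of $\Phi$ in the sense of Alexandrov. It is a non-negative
matrix, defined almost everywhere. By McCann's theorem~\cite{mccann}, the
Monge-Amp\`ere equation
$$
\det DS(y)=g(y)\,e^{V(S(y))-V(y)}
$$
holds almost everywhere. We apply the arithmetic-geometric mean inequality to the
$n$ eigenvalues of $DS$, each with weight $1/N$, and to $g^{-1/\beta}$, with weight
$\beta/N$. This gives
$$
\tr\,DS+\beta g^{-1/\beta}\ \ge\ N\Big(\frac{\det DS}{g}\Big)^{1/N}
=N\,e^{(V(S(y))-V(y))/N}.
$$
Subtracting $N=n+\beta$ and using~\eqref{eq-B}, we get
\begin{equation}\label{eq-point}
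\tr\,DS-n+\nabla V\cdot(y-S)\ \ge\ \beta\big(1-g^{-1/\beta}\big)+B_N(S(y),y).
\end{equation}

Let $\chi_k\in C_c^\infty$ satisfy $0\le\chi_k\le1$, $\chi_k\to1$ pointwise and
$\|\nabla\chi_k\|_\infty\to0$. The distributional divergence of $S$ is a non-negative
measure whose absolutely continuous part has density $\tr\,DS$. An integration by
parts therefore yields
$$
\int\chi_k\,(y-S)\cdot\nabla g\,d\mu+\int\nabla\chi_k\cdot(y-S)\,d\nu
\ \ge\ \int\chi_k\big[\tr\,DS-n+\nabla V\cdot(y-S)\big]d\nu .
$$
As $y-S\in L^2(\nu)$ and $I(\nu)<\infty$, the left side tends to $J(\nu)$. On the right
we insert~\eqref{eq-point}. The function $g^{-1/\beta}$ is bounded and $B_N\ge0$, so
Fatou's lemma gives~\eqref{eq-key}. Finally $\int g^{1-1/\beta}d\mu\le1$ by Jensen's
inequality, since $0\le1-1/\beta<1$.
\end{proof}

Let $\|\nu-\mu\|_{TV}=\frac12\int|g-1|d\mu$. By the Cauchy-Schwarz inequality,
$\|\nu-\mu\|_{TV}^2\le2(1-\int\sqrt g\,d\mu)$. The function
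$\alpha\mapsto1-\int g^\alpha d\mu$ is concave and vanishes at $0$ and $1$. Hence
\begin{equation}\label{eq-tv}
\beta\Big(1-\int g^{1-1/\beta}d\mu\Big)\ \ge\ \min(\beta-1,1)\,\|\nu-\mu\|_{TV}^2 .
\end{equation}

\begin{cor}\label{cor-crit}
\begin{enumerate}
\item Let $N\ge n+1$ and $c\ge0$. If $B_N(x,y)\ge c|x-y|^2$ for all $x,y$, then
$J(\nu)\ge c\,W_2(\nu,\mu)^2$ for all admissible $\nu$, and $\mu$ satisfies $WJ(c)$.
In particular $W_2(\nu_t,\mu)$ is non-increasing as soon as $e^{V/(n+1)}$ is convex.
\item If $e^{V/(n+2)}$ is convex, then for all $t>0$,
$$
\|\nu_t-\mu\|_{TV}\le\frac{W_2(\nu_0,\mu)}{\sqrt{2t}} .
$$
\end{enumerate}
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm-key} and Proposition~\ref{prop-J}.

For the second, let $\nu_0$ be admissible. The function
$D(t)=2(1-\int\sqrt{g_t}\,d\mu)$ is non-increasing by Jensen's inequality.
By~\eqref{eq-key} with $\beta=2$ and by~\eqref{eq-der},
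$$
t\,\|\nu_t-\mu\|^2_{TV}\le tD(t)\le\int_0^tJ(\nu_s)\,ds\le\frac12W_2(\nu_0,\mu)^2 .
$$
We conclude by density, the total variation being weakly lower semicontinuous.
\end{proof}

\begin{rem}
The second statement applies to heavy tails, for instance to the densities
proportional to $(1+|x|^2)^{-(n+\beta)/2}$ with $\beta>2$. For convex $V$ it follows
from the bound $H(\nu_t)\le W_2(\nu_0,\mu)^2/(4t)$ of~\cite{bgl}.
\end{rem}

\section{The main example: the measures $\mu_w$}
\label{sec-ex}

Let $N\ge n+1$. Let $w:[0,\infty[\,\to\,]0,\infty[$ be smooth, convex, non-decreasing,
and constant near $0$. We define a probability measure on $\R^n$ by
$$
\mu_w(dx)=\frac1{Z}\,\frac{e^{-|x|^2/2}}{w(|x|)^{N}}\,dx .
$$

\begin{thm}\label{thm-w}
For every such $w$, the measure $\mu_w$ satisfies $WJ(1/2)$.
\end{thm}

\begin{proof}
Fix $x,y$ and put
$$
a=e^{(|x|^2-|y|^2)/(2N)},\qquad b=\frac{w(|x|)}{w(|y|)} .
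$$
Both $a-1$ and $b-1$ have the sign of $|x|-|y|$ or vanish, so $b(a-1)\ge a-1$.
The function $w(|\cdot|)$ is convex on $\R^n$, so
$\nabla\log w(|\cdot|)(y)\cdot(x-y)\le b-1$. Therefore
\begin{align*}
B_N(x,y)&\ge N(ab-1)-y\cdot(x-y)-N(b-1)\\
&\ge N(a-1)-y\cdot(x-y)\\
&\ge\frac{|x|^2-|y|^2}2-y\cdot(x-y)=\frac{|x-y|^2}2 .
\end{align*}
Corollary~\ref{cor-crit} applies.
\end{proof}

We write $\Ent_\mu(f^2)=\int f^2\log f^2d\mu-\int f^2d\mu\,\log\int f^2d\mu$.

\begin{cor}\label{cor-nolsi}
In every dimension there is a measure $\mu=\mu_w$ which satisfies $WJ(1/2)$ and no
logarithmic Sobolev inequality. More precisely, there are no $q\ge2$ and
$C,D<\infty$ such that
\begin{equation}\label{eq-def}
\Ent_\mu(f^2)\le C\int\Big|\frac{\nabla f}{f}\Big|^qf^2d\mu+D\int f^2d\mu
\end{equation}
for all smooth bounded $f>0$.
\end{cor}

For $q=2$, inequality~\eqref{eq-def} is the defective logarithmic Sobolev inequality.
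For $q>2$, it is a consequence of the modified inequality of Gentil, Guillin and
Miclo~\cite{ggm} adapted to the tails $\exp(-|x|^{q/(q-1)})$. All these inequalities
thus fail for $\mu$.

\medskip

\begin{proof}
The idea is to let $w$ grow enormously between plateaus on which $w'/w$ is bounded.
Let $\omega$ be a smooth probability density supported in $]0,1/4[$, and define $w$ by
$$
w(0)=1,\qquad w'(0)=0,\qquad w''(r)=\sum_{k\ge1}\exp(e^k)\,\omega(r-k).
$$
On $[k+\frac14,k+1]$ the function $w$ is affine, with slope at least $\exp(e^k)$.
Hence $w\ge w'/4\ge\exp(e^k)/4$ on $[k+\frac12,k+1]$. On the shell
$k+\frac12\le|x|\le k+1$ we thus have
$$
|\nabla V|\le k+1+4N,\qquad V\ge Ne^k-O(1).
$$

Let $\eta(r)=\exp\big(-1/((r-\frac12)(1-r))\big)$ on $]\frac12,1[$, and $\eta=0$
elsewhere. Let $p_k$ be the probability density proportional to $\eta(|x|-k)^2$. Its
normalizing constant is of order $k^{n-1}$. Put $f_k=(p_ke^V)^{1/2}$, so that
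$\int f_k^2d\mu=1$. Then
$$
\Ent_\mu(f_k^2)=\int p_k\log p_k\,dx+\int Vp_k\,dx\ge Ne^k-O(\log k).
$$
On the other hand $|\nabla f_k/f_k|\le|\eta'/\eta|(|x|-k)+|\nabla V|/2$ where $f_k>0$,
and $|\eta'/\eta|^q\eta^2$ is bounded. Hence
$$
\int_{f_k>0}\Big|\frac{\nabla f_k}{f_k}\Big|^qf_k^2\,d\mu=O(k^q).
$$
Replacing $f_k$ by $(f_k^2+\e)^{1/2}$ does not increase this integral. Letting
$\e\to0$ and then $k\to\infty$ contradicts~\eqref{eq-def}.
\end{proof}

\begin{rem}
Since $WJ$ implies Talagrand's inequality~\cite{bgg}, this also gives a short proof
of the theorem of Cattiaux and Guillin~\cite{cg} quoted in the introduction.
\end{rem}

In this example $\Hess\,V$ is unbounded from below, as it must be. The next theorem
shows precisely how the logarithmic Sobolev constant can deteriorate with the
curvature. Its new part is the optimality.

\begin{thm}\label{thm-sharp}
Let $c>0$ and $K\ge0$. If $\Hess\,V\ge-K$ and $\mu$ satisfies $WJ(c)$, then $\mu$
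satisfies $LSI(C)$ with
$$
C=\frac1c+\frac K{2c^2}.
$$
For every $c$ and $K$ this constant is optimal, already in dimension one.
\end{thm}

The extremal measures have a wall near the origin. To its right, the slope of $V$
decreases from $(K+1)R$ to $R$ along $[0,R]$, as fast as the curvature bound allows.
To check the criterion of Corollary~\ref{cor-crit} we need a lemma. In dimension one,
for given $x,y$, we use the notation
\begin{equation}\label{eq-not}
r=|x-y|,\qquad u=V(x)-V(y),\qquad \delta=V'(y)(y-x),
\end{equation}
so that $B_2(x,y)=2e^{u/2}-2+\delta$.

\begin{lem}\label{lem-M}
If $V''/2+V'^2/4\ge M>0$ on $\R$, then
$\displaystyle B_2(x,y)\ge\frac{3M}{4\max(\delta,4)}\,r^2$.
\end{lem}

\begin{proof}
Let $h(s)=\exp\big(\frac12V(y+s(x-y))-\frac12V(y)\big)$. Then $h(0)=1$,
$h'(0)=-\delta/2$ and $h''\ge Mr^2h\ge0$. By convexity, $h\ge1/2$ on $[0,s_0]$, where
$s_0=1/\max(\delta,4)\le1/4$. Taylor's formula gives
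$$
B_2(x,y)=2\int_0^1(1-s)h''(s)\,ds\ge2\cdot\frac34\cdot s_0\cdot\frac{Mr^2}2,
$$
which is the claim.
\end{proof}

For $R\ge1$ define
$$
m(x)=x+(K+1)\log\big(1+e^{R-x}\big),\qquad
V_R(x)=\int_0^xm(z)\,dz+e^{-x}+\log Z_R,
$$
where $Z_R$ makes $\mu_R=e^{-V_R}dx$ a probability measure. We have
\begin{equation}\label{eq-m}
m'\ge-K,\qquad \max(x,R)\le m(x)\le C_K(R+|x|).
\end{equation}
In particular $V_R''\ge-K$, and $\mu_R$ has a finite second moment.

\begin{prop}\label{prop-R}
Let $\e\in\,]0,1[$. For $R$ large enough, $\mu_R$ satisfies $WJ((1-\e)^2)$.
\end{prop}

\begin{proof}
Write $V=V_R$. The implied constants below depend only on $K$ and $\e$.

If $e^{-x}\ge R/2$, then $V''(x)\ge R/2-K$. Otherwise $V'(x)\ge R/2$. So for large $R$,
Lemma~\ref{lem-M} applies with $M=R/5$. We prove that $B_2(x,y)\ge(1-\e)^2r^2$, in
three cases.

\medskip
\emph{Case $\delta\le3M/4$.} The lemma gives $B_2\ge r^2$, as soon as $3M/4\ge4$.

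\medskip
\emph{Case $\delta>3M/4$ and $|V'(y)|\ge(1-\e)r$.} Here $\delta=|V'(y)|\,r$ is large, so
$$
B_2\ge\delta-2\ge(1-\e)\delta\ge(1-\e)^2r^2 .
$$

\emph{Case $\delta>3M/4$ and $|V'(y)|<(1-\e)r$.} Then $r^2>\delta>3R/20$. Thus $r$ is
large and $R=O(r^2)$.

We first locate $y$. Since $V'(z)\ge z-1$ for $z\ge0$, we have $y\le(1-\e)r+1$. If
$y<0$, then by~\eqref{eq-m}
$$
e^{|y|}=m(y)-V'(y)\le C_K(R+|y|)+r,
$$
which forces $|y|\le r$. In all cases, then, $|y|\le r$ and $e^{-y}=O(R+r)$.

If $x=y-r$, then $x\le1-\e r$, and
$$
u=e^{-x}-e^{-y}-\int_x^ym(z)\,dz\ge e^{\e r-1}-O(r^3).
$$
If $x=y+r$, then $u\ge Rr-e^{-y}\ge Rr-O(R+r)$. Either way $u\ge r$ for large $R$, and
$B_2\ge2e^{r/2}\ge r^2$.

\medskip
Corollary~\ref{cor-crit}, with $n=1$ and $N=2$, concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
When $\Hess\,V\ge-K$, the HWI inequality of~\cite{ov} reads
$$
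H(\nu)\le W_2(\nu,\mu)\sqrt{I(\nu)}+\frac K2\,W_2(\nu,\mu)^2 .
$$
For $\nu=f^2\mu$ with $f\in C^\infty_c$, inequality~\eqref{eq-wi} says that
$W_2(\nu,\mu)\le\sqrt{I(\nu)}/c$. This gives the stated constant for such $\nu$, and
hence for all $\nu$ by density.

For the optimality, fix $\zeta\in C_c^\infty(]0,1[)$ with $\int\zeta^2=1$, and let
$\nu=\zeta(x-R)^2dx$. On $[-1,0]$ we have $\int_0^xm+e^{-x}\le e$, so $\log Z_R\ge-e$.
Moreover
$$
\int_0^Rm(z)\,dz\ge\int_0^R\big(z+(K+1)(R-z)\big)dz=\Big(1+\frac K2\Big)R^2,
$$
while $V_R'=R+O(1)$ on $[R,R+1]$. Relative to $\mu_R$, we obtain
$$
H(\nu)\ge\Big(1+\frac K2\Big)R^2-O(1),\qquad
I(\nu)=\int\big(2\zeta'(z)+V_R'(R+z)\zeta(z)\big)^2dz=R^2+O(R).
$$
So for large $R$ the measure $\mu_R$ has $V_R''\ge-K$, satisfies $WJ((1-\e)^2)$, and has
logarithmic Sobolev constant at least $1+K/2-\e$.

Replacing $V(x)$ by $V(\lambda x)$ multiplies $c$ and $K$ by $\lambda^2$ and divides
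$C$ by $\lambda^2$. Given $c$ and $K$, we perform the construction with
$(1-\e)^2K/c$ in place of $K$, take $\lambda^2=c/(1-\e)^2$, and let $\e\to0$.
\end{proof}

\section{Other measures on $\R$}
\label{sec-other}

On the line, Theorem~\ref{thm-key} is precise enough to give a necessary and
sufficient condition.

\begin{thm}\label{thm-char}
Let $V$ be even on $\R$, with $e^{V/N}$ convex for some $N>2$. The following are
equivalent.
\begin{enumerate}
\item[(a)] $\mu$ satisfies $WJ(c)$ for some $c>0$.
\item[(b)] $\mu$ satisfies~\eqref{eq-wi} for some $c>0$.
\item[(c)] $\liminf_{x\to\infty}V'(x)/x>0$.
\end{enumerate}
\end{thm}

\begin{proof}
The function $U=e^{V/N}$ is even and convex, so $V$ is non-decreasing on
$[0,\infty[$. Proposition~\ref{prop-J} shows that (a) implies (b).

\medskip
\emph{(b) implies (c).} Let $y\ge2$ and $\ell=1/(1+V'(y))$. For $z\in[y-\ell,y]$,
convexity gives $U(z)\ge U(y)/2$ and $U'(z)\le U'(y)$. Hence $0\le V'(z)\le2/\ell$.
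With $\zeta$ as in the previous proof, take
$$
f(z)=\ell^{-1/2}\,\zeta\big((y-z)/\ell\big)\,e^{V(z)/2}.
$$
Then $\int f^2d\mu=1$ and $\int f'^2d\mu=O(\ell^{-2})$. Comparing the means gives
$W_2(f^2\mu,\mu)\ge y-1$. So (b) yields $y-1=O(1+V'(y))$.

\medskip
\emph{(c) implies (a).} Choose $\kappa>0$ and $R\ge1$ such that $\kappa R\ge4$ and
$V'(z)\ge\kappa z$ for $z\ge R$. With the notation~\eqref{eq-not},
$$
B_2\ge B_2-B_N=p(u),\qquad p(u)=2(e^{u/2}-1)-N(e^{u/N}-1).
$$
Since $N>2$, there is $c_0>0$ such that $p(u)\ge c_0\min(u^2,1)$ for all $u$, and
$p(u)\ge c_0u^2$ for $u\ge0$. We claim that
\begin{equation}\label{eq-out}
B_2(x,y)\ge\min(c_0,\kappa/6)\,r^2\qquad\text{if }\max(|x|,|y|)\ge2R .
\end{equation}
By symmetry we may assume $y\ge0$. If $|x|\ge2y$, then $|x|\ge2R$ and
$u\ge V(x)-V(x/2)\ge2|x|\ge r$, so $B_2\ge c_0r^2$. Assume now that $|x|<2y$. Then
$y\ge R$ and $r\le3y$, and three possibilities remain.
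\begin{itemize}
\item If $x\ge y$, then $u\ge4r$, so $B_2\ge c_0r^2$.
\item If $y-1\le x<y$, then $y\ge2R$ and $x\ge R$. Thus $|u|\ge4r$, and
$B_2\ge c_0r^2$ since $r\le1$.
\item If $x<y-1$, then $\delta\ge\kappa yr\ge\max(4,\kappa r^2/3)$, so
$B_2\ge\delta-2\ge\kappa r^2/6$.
\end{itemize}
This proves~\eqref{eq-out}.

Let $\nu$ be admissible and $E=\{y:\ \max(|S(y)|,|y|)\ge2R\}$. By~\eqref{eq-out} and
Theorem~\ref{thm-key} with $\beta=1$, the integral $\int_E|S(y)-y|^2d\nu$ is at most a
constant times $J(\nu)$.

The distribution functions satisfy $F_\mu(S(y))=F_\nu(y)$. For $y\notin E$ we thus have
$$
e^{-V(2R)}\,|S(y)-y|\le|F_\nu(y)-F_\mu(y)|\le\|\nu-\mu\|_{TV}.
$$
By~\eqref{eq-tv} and Theorem~\ref{thm-key} with $\beta=N-1>1$, the square of the right
side is also at most a constant times $J(\nu)$. Adding the two contributions gives
$W_2(\nu,\mu)^2\le C\,J(\nu)$, and Proposition~\ref{prop-J} applies.
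\end{proof}

\begin{rem}
By the theorem of Otto and Villani~\cite{ov}, $LSI$ implies (b). So within this
class $LSI$ implies $WJ$. The implication is strict, by Corollary~\ref{cor-nolsi}
with $n=1$ and $N=3$.
\end{rem}

Outside this class the implication fails, even for a familiar example. The double
well below is a bounded perturbation of a uniformly convex potential, so it
satisfies a logarithmic Sobolev inequality~\cite{bgl-book}.

\begin{prop}\label{prop-dw}
Let $V(x)=\lambda(x^2-1)^2+\log Z$ with $\lambda\ge11$. Then $\mu$ does not satisfy
$WJ(0)$.
\end{prop}

\begin{proof}
Let $T$ be a smooth increasing diffeomorphism of $\R$, equal to the identity outside
a compact set. The image $\nu$ of $\mu$ under $T$ is elementary, with $S=T^{-1}$. An
integration by parts gives
\begin{equation}\label{eq-JT}
J(\nu)=\int\Big[\frac1{T'(x)}-1+V'(T(x))\,(T(x)-x)\Big]d\mu(x).
\end{equation}
Let $T_0$ be the increasing affine map from $\Lambda=[-\frac34,\frac12]$ onto
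$[\frac14,\frac12]$, extended by the identity outside $\Lambda$. On $\Lambda$ we have
$$
T_0'=\frac15,\qquad T_0(x)-x=\frac45\Big(\frac12-x\Big),\qquad
V'(T_0(x))\le-\frac{15}{16}\lambda .
$$
As $\int_\Lambda x\,d\mu\le0$, the integral~\eqref{eq-JT} computed for $T_0$ is at most
$(4-\frac38\lambda)\,\mu(\Lambda)<0$.

Now let $T$ be the convolution of $T_0$ with an even smooth probability density of
small support. Then $T'\ge1/5$, and $T$ is the identity outside a compact set. By
dominated convergence, $J(\nu)<0$ when the support is small enough.
Proposition~\ref{prop-J} concludes the proof.
\end{proof}

The double well has $V''$ bounded from below, so it still satisfies~\eqref{eq-pref}.
Our last result shows that a logarithmic Sobolev inequality alone gives no estimate
of this kind.

\begin{thm}\label{thm-conv}
There is a smooth even potential $V$ on $\R$ such that $\mu$ satisfies a logarithmic
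Sobolev inequality and
$$
\sup_{\nu_0}\ \frac1{W_2(\nu_0,\mu)}\int_0^\infty W_2(\nu_t,\mu)\,dt=\infty ,
$$
the supremum being over $0<W_2(\nu_0,\mu)<\infty$. In particular~\eqref{eq-pref} fails
for all $A,c>0$.
\end{thm}

\begin{proof}
We add very thin barriers to the Gaussian potential. Their contribution
to~\eqref{eq-hardy} is negligible, but transporting mass across them costs much less
than it takes to diffuse back.

\medskip
\emph{Construction.} Let $\gamma$ be the standard Gaussian density, and
$r_k=2^{-k}\gamma(k+1)$ for $k\ge1$. Let $\theta_k\ge0$ be smooth, supported in
$[k-\frac12,k+\frac12]$ and equal to $1$ on $[k-\frac14,k+\frac14]$. Let $\ell_k$ be the
Lipschitz constant of $\theta_k'/\gamma$. Choose $\e_k\in\,]0,\frac18]$ so small that
\begin{equation}\label{eq-eps}
\frac{r_k}{\ell_k}\sqrt{\frac{\gamma(k)}{\e_k}}\longrightarrow\infty .
\end{equation}
Let $b\ge0$ be smooth and even, vanishing on $[0,\infty[$ outside the intervals
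$[k,k+\e_k]$, with $\int_k^{k+\e_k}b=r_k$. Let $\mu$ have the density
$$
\rho=e^{-V}=\frac1Z\,\frac{\gamma}{1+b},\qquad 0<Z\le1 .
$$

\emph{The logarithmic Sobolev inequality.} As $x\to\infty$,
$$
\mu([x,\infty[)\le\frac{\gamma(x)}{Zx},\qquad
\int_0^x\frac{dz}{\rho}\le\int_0^x\frac{dz}{\gamma}+\sum_{k\ge1}2^{-k}
=O\Big(\frac1{x\gamma(x)}\Big).
$$
Since $s\mapsto s\log(1/s)$ increases near $0$, condition~\eqref{eq-hardy} holds.

\medskip
\emph{The lower bound.} Let $\chi_k(x)=\int_{-\infty}^x\theta_k/\rho$. This function is
smooth, non-decreasing, and constant near $\pm\infty$. Since $b$ vanishes on the support
of $\theta_k'$,
$$
L\chi_k=\frac{\theta_k'}{\rho}=Z\,\frac{\theta_k'}{\gamma}.
$$
So $L\chi_k$ is $\ell_k$-Lipschitz and has mean zero under $\mu$. For any solution it
follows that $|\frac d{dt}\int\chi_k\,d\nu_t|\le\ell_kW_2(\nu_t,\mu)$. Hence
\begin{equation}\label{eq-int}
\int\chi_k\,d\nu_0-\int\chi_k\,d\mu\le\ell_k\int_0^\infty W_2(\nu_t,\mu)\,dt .
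\end{equation}
Indeed, if the right side is finite, then $\nu_t\to\mu$ along a sequence of times
tending to infinity.

Let $\nu_0$ be obtained from $\mu$ by translating its restriction to $[k-\e_k,k]$ by
$2\e_k$. The mass moved is $m_k\ge\e_k\gamma(k)$, and
$W_2(\nu_0,\mu)\le2\e_k\sqrt{m_k}$. Every point that is moved crosses $[k,k+\e_k]$, so
$$
\int\chi_k\,d\nu_0-\int\chi_k\,d\mu\ge m_k\int_k^{k+\e_k}\frac{dz}\rho\ge m_kZr_k .
$$
With~\eqref{eq-int}, this gives
$$
\frac1{W_2(\nu_0,\mu)}\int_0^\infty W_2(\nu_t,\mu)\,dt
\ \ge\ \frac{Zr_k\sqrt{m_k}}{2\ell_k\e_k}
\ \ge\ \frac Z2\,\frac{r_k}{\ell_k}\sqrt{\frac{\gamma(k)}{\e_k}},
$$
which tends to infinity by~\eqref{eq-eps}.
\end{proof}

\end{document}
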